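\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\br}{\mathbf{r}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\voa}{\mathrm{VOA}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\AG}{\mathrm{AG}}
\newcommand{\MK}{\mathrm{MK}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Matroidal Entropy Functions of Ternary Matroids: Rigidity and Classification}
\author{Claude}
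\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The p-characteristic set $\chi_M$ of a matroid $M$ consists of the integers $v\ge2$ for which $\log v\cdot\br_M$ is an entropy function. We determine it for every $3$-connected binary or ternary matroid other than the whirls and four matroids on at most nine elements: $v\in\chi_M$ if and only if $M$ is representable over $\GF(q)$ for every maximal prime power divisor $q$ of $v$. When $v$ is a prime power there are no exceptions. This extends Whittle's classification of ternary matroids from fields to nonlinear codes over arbitrary alphabets. The main tool is a rigidity theorem: if a $3$-connected ternary matroid is not quaternary, then each of its variable strength orthogonal arrays is generated by an integer matrix acting on an abelian group. We also disprove the claim that all whirls have the p-characteristic set of $U_{2,4}$, and show that the matroids with $\chi_M\supseteq\chi_{U_{2,4}}$ have either five or eleven excluded minors.

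Index terms---almost affine code, entropy function, ideal secret sharing, Latin square, ternary matroid, variable strength orthogonal array
\end{abstract}

\section{Introduction}

The entropy function of a discrete random vector $(X_e:e\in E)$ assigns to each $S\subseteq E$ the joint entropy of the variables indexed by $S$. Deciding which set functions arise in this way is a basic problem of information theory. The rank functions of connected matroids lie on extreme rays of the cone defined by the Shannon inequalities. For a matroid $M$ with rank function $\br_M$, the problem is therefore to find the \emph{p-characteristic set}
\begin{equation*}
\chi_M=\{v\in\Z: v\ge2,\ \log v\cdot\br_M\text{ is an entropy function}\}.
\end{equation*}
An integer $v$ lies in $\chi_M$ exactly when $M$ has a variable strength orthogonal array (VOA) of level $v$ \cite{CCB21}. The same object is known as a partition representation \cite{M99} or an almost affine code \cite{SA98}, and it gives an ideal secret sharing scheme on $v$ symbols \cite{BD91}.

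Most known results fix a small $v$. For $v=2,3$, we have $v\in\chi_M$ if and only if $M$ is representable over $\GF(v)$ \cite{BC94,M99,AS19}. This was recently extended to $v=4$ by Kalantari and Khazaei \cite{KK4} and by Beimel, Ben-Efraim, Farr\`as and Moya \cite{BBFM}, and to $v=5$ in \cite{KK5}. For $v=6$ only the regular matroids occur \cite{BBFM}. These proofs use special properties of Latin squares of small order.

Less is known about all $v$ at once. Mat\'u\v{s} \cite{M99} treated several particular matroids, among them the Fano and non-Fano matroids. Chen, Cheng and Bai \cite{CCB} proposed to classify matroids by their p-characteristic sets. They reduced the problem to $3$-connected matroids, showed that $\chi_M$ contains every $v\ge2$ exactly when $M$ is regular, and asked for the excluded minors of the next class, that of $U_{2,4}$.

There is one obvious source of elements of $\chi_M$. Write $v=q_1\cdots q_k$ as a product of powers of distinct primes. If $M$ is representable over every $\GF(q_i)$, then a product of linear codes shows that $v\in\chi_M$. For $M=U_{2,n}$ the converse is MacNeish's conjecture \cite{Mac22}, and it fails already for $U_{2,4}$ \cite{BSP60}.

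In this paper we prove that the converse holds for all $3$-connected binary and ternary matroids, apart from the whirls and possibly the four members of
\begin{equation*}
\mathcal E=\{\AG(2,3),\ \AG(2,3)\backslash e\text{ and their duals}\}.
\end{equation*}
When $v$ is a prime power it holds without exception (Theorem~\ref{t:mac}). The resulting sets are listed in Table~\ref{tab}, where
\begin{equation*}
\mathcal L=\{v\ge2:\text{no }q_i\text{ is congruent to }2\text{ modulo }3\}.
\end{equation*}
Thus Whittle's classification of ternary matroids by the fields that represent them \cite{W97} also governs their nonlinear codes. Behind this lies a rigidity theorem (Theorem~\ref{t:rigid}): a $3$-connected ternary matroid that is not quaternary has only linear VOAs, whatever the level.

The whirls behave differently. It is stated in \cite[Proposition 9]{CCB} that they all have the p-characteristic set of $U_{2,4}$. We show that this is false (Theorem~\ref{t:whirl}). We then find the excluded minors asked for in \cite[Question 3]{CCB}, up to the value of one integer between $3$ and $100$ (Theorem~\ref{t:excl}). We have not determined this integer, nor closed the gaps in the last two rows of Table~\ref{tab}.

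\begin{table*}[t]
\caption{The p-characteristic sets of $3$-connected binary and ternary matroids (throughout, $v\ge2$)}
\label{tab}
\centering
\begin{tabular}{cll}
\hline\hline
 & $M$ & $\chi_M$\\
\hline
1 & regular & all $v$\\
2 & binary, not regular & the powers of $2$\\
3 & near-regular, not regular, not a whirl & $\{v: v\not\equiv2\pmod 4\}$\\
4 & dyadic, not near-regular & the odd $v$\\
5 & sixth-root, not near-regular, not in $\mathcal E$ & $\mathcal L$\\
6 & ternary, neither dyadic nor sixth-root & the powers of $3$\\
\hline
7 & a whirl & $\{v: v\not\equiv2\pmod 4\}\subseteq\chi_M\subseteq\{v:v\ne2,6\}$\\
8 & in $\mathcal E$ & $\mathcal L\subseteq\chi_M\subseteq\{v: v\not\equiv2\pmod 3,\ v\not\equiv2\pmod 4\}$\\
\hline\hline
\end{tabular}
\end{table*}

Section~\ref{s:pre} collects the results we quote. Section~\ref{s:con} develops constructions on VOAs and shows that linearity passes to extensions and coextensions. Section~\ref{s:main} contains the classification, and Section~\ref{s:disc} discusses consequences and the remaining questions.

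\section{Preliminaries}
\label{s:pre}

\subsection{Matroids}

We follow the terminology of \cite{O11}. The ground set is $E$, the rank function is $\br$, and $\W^r$ is the whirl of rank $r\ge2$, so that $\W^2=U_{2,4}$. We need the following small matroids.

\begin{itemize}
\item A \emph{spike} will mean a simple rank-$3$ matroid on $\{t,a_1,a_2,a_3,b_1,b_2,b_3\}$ in which each $\{t,a_i,b_i\}$ is a line. The Fano matroid $F_7$ and the non-Fano matroid $F_7^-$ are spikes. So is $P_7$, whose other triangles are $\{a_1,a_2,a_3\}$ and $\{b_1,b_2,b_3\}$.
\item $O_7$ is $M(K_4)$ with a point added freely on the line of one triangle.
\item $P_8$ has rank $4$ and elements $e_k$, $k\in\Z_8$. For $k=0,1,2,3$, consider the pairs
\begin{equation}
\label{e:p8}
\{e_k,e_{k+4}\},\quad\{e_{k+1},e_{k+3}\},\quad\{e_{k+5},e_{k+7}\}.
\end{equation}
The nonspanning circuits are the ten sets that are unions of two pairs with the same $k$.
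\item $\MK=\AG(2,3)\backslash e$ is obtained from $P_7$ by adding a point $s$ in the triangles $\{s,a_i,b_{i+1}\}$, with indices modulo $3$.
\item $\Delta$ is obtained from $\MK$ by a $\Delta$-$Y$ exchange on $\{a_1,a_2,a_3\}$. That is, we attach along this triangle a copy of $M(K_4)$ with further triangles $\{a_i,c_j,c_k\}$, where $\{i,j,k\}=\{1,2,3\}$, and delete the $a_i$.
\end{itemize}

A ternary matroid is \emph{dyadic} if it is representable over $\GF(5)$, \emph{sixth-root} if it is representable over $\GF(4)$, and \emph{near-regular} if it is both. By \cite{W97} these agree with the usual definitions. The members of $\mathcal E$ are sixth-root.

\begin{fact}[\cite{W97}]
\label{f:whittle}
Near-regular matroids are representable over $\GF(q)$ for all $q\ge3$, dyadic matroids for all odd $q$, and sixth-root matroids for all $q\not\equiv2\pmod3$. A $3$-connected ternary matroid that is representable over a field of characteristic other than $3$ is dyadic or sixth-root.
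\end{fact}

\begin{fact}[\cite{GGK}]
\label{f:ggk}
A ternary matroid that is not sixth-root has a minor $F_7^-$, $(F_7^-)^*$ or $P_8$.
\end{fact}

\begin{fact}[\cite{HMZ}]
\label{f:hmz}
A $3$-connected sixth-root matroid with no $\Delta$-minor is near-regular or belongs to $\mathcal E$.
\end{fact}

\begin{fact}[\cite{OW98}]
\label{f:ow}
Let $M$ and $M'$ be ternary matroids with the same ground set and rank, such that every basis of $M'$ is a basis of $M$. If $M$ is $3$-connected and $M'$ is connected and nonbinary, then $M'=M$.
\end{fact}

\begin{fact}[\cite{CO92}, {\cite[Section 12.3]{O11}}]
\label{f:co}
A $3$-connected matroid that has a $\W^3$-minor and is not a whirl has a minor that is a $3$-connected single-element extension or coextension of $\W^3$.
\end{fact}

We also use Seymour's splitter theorem and the excluded minors for binary, regular and ternary matroids \cite{O11}.

\begin{lemma}
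\label{l:six}
A $3$-connected ternary matroid that is neither regular nor a whirl has as a minor one of $O_7$, $P_7$, $F_7^-$ or their duals.
\end{lemma}

\begin{proof}
Such a matroid has a proper $U_{2,4}$-minor and no minor $U_{2,5}$ or $U_{3,5}$. By the splitter theorem it has a $\W^3$-minor. By Fact~\ref{f:co} and duality, it suffices to list the simple ternary single-element extensions of $\W^3$. The unique ternary representation of $\W^3$ is $x,y,z,x+y,y+z,x+z$. Up to permuting the variables, the other points of the plane are $x-y$, $x+y-z$ and $x+y+z$. They give $O_7$, $P_7$ and $F_7^-$.
\end{proof}

\subsection{Variable strength orthogonal arrays}

\begin{definition}[\cite{CCB21}]
A $\voa(M,v)$ is an array $\T$ with $v^{\br(E)}$ rows and with columns indexed by $E$, each over an alphabet of $v$ symbols, such that for every $S\subseteq E$, each sub-row indexed by $S$ that occurs at all occurs exactly $v^{\br(E)-\br(S)}$ times.
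\end{definition}

We identify $\T$ with its set of rows and write $\T(S)$ for the set of sub-rows indexed by $S$. Two arrays are \emph{isotopic} if they differ by relabeling the symbols in each column. Choosing a row uniformly makes each column a random variable, which we denote by the same letter as the element. Entropies are taken to base $v$, so the entropy of $S$ is $\br(S)$.

Fixing the value of a set $I$ of columns gives a \emph{slice}, which is a $\voa(M/I,v)$. Hence $\chi_M\subseteq\chi_N$ for every minor $N$ of $M$. Moreover $\chi_M$ is the intersection of the p-characteristic sets of the $3$-connected components of $M$ \cite[Section III]{CCB}. It is closed under multiplication, and it contains $q$ if $M$ is representable over $\GF(q)$. We know that $\chi_{U_{2,4}}=\{v:v\ne2,6\}$ \cite{BSP60} and that $\chi_{F_7}$ consists of the powers of $2$ \cite[Proposition 4.1]{M99}.

A \emph{Latin triple} consists of three pairwise independent random variables, each uniform on $v$ values, any two of which determine the third. Its $v^2$ values are the \emph{cells} of a Latin square. The square is \emph{group-based} if it is isotopic to $\{(x,y,xy)\}$ for some group.

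\begin{fact}[{\cite[Proposition 3.1]{M99}}]
\label{f:k4}
Every $\voa(M(K_4),v)$ is isotopic to
\begin{equation*}
\{(x,y,z,xy,yz,xyz):x,y,z\in G\}
\end{equation*}
for a group $G$ of order $v$. In particular, its triangles are group-based.
\end{fact}

Let $N$ be one of $M(K_4)$, $F_7^-$ and $\MK$. A \emph{partial VOA} for $N$ is a family of random variables indexed by $E(N)$, of joint entropy $3$, in which every triangle of $N$ is a Latin triple. Three of its variables that determine all the others must be independent. Every basis of $M(K_4)$ yields all six elements by repeatedly completing triangles, so a partial VOA for $M(K_4)$ is a VOA.

\section{Constructions}
\label{s:con}

\subsection{Adding a column}

In space, three lines that are pairwise coplanar but not all coplanar have a common point. The first lemma is the analogue for VOAs of the algebraic version of this fact due to Ingleton and Main \cite{IM75}. It is an instance of the familiar extraction of common information from double Markov conditions.

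\begin{lemma}
\label{l:im}
Let $Y_1,Y_2,Y_3$ be disjoint $2$-subsets of $E$ such that each $Y_i\cup Y_j$, $i\ne j$, is a circuit and $\br(Y_1\cup Y_2\cup Y_3)=4$. In any $\voa(M,v)$ there is a function $u$ of the rows that forms a Latin triple with the two columns of each $Y_i$.
\end{lemma}

\begin{proof}
Form a tripartite graph whose $i$th part consists of the $v^2$ values of $Y_i$. Two values are adjacent if they occur in a common row. Each vertex has $v$ neighbors in each other part. A value of $Y_k$ occurs with $v^{4-2}$ values of $Y_i\cup Y_j$. So all its neighbors in part $i$ are adjacent to all its neighbors in part $j$. Hence adjacent vertices have the same neighbors in the third part, and the graph is a disjoint union of $v$ copies of $K_{v,v,v}$.

Let $u$ be the component containing the values in a given row. Then $u$ is uniform and is a function of each $Y_i$. An element $a\in Y_i$ is independent of $Y_j$ and hence of $u$. Therefore $(u,a)$ takes $v^2$ values and determines $Y_i$.
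\end{proof}

\begin{lemma}
\label{l:spike}
Let $N$ be a spike. Every $\voa(N^*,v)$ admits a further column $u$ with the following properties.
\begin{enumerate}
\item Each $(u,a_i,b_i)$ is a Latin triple independent of $t$.
\item Each slice at a value of $t$ is a $\voa(N,v)$, with $u$ in the role of $t$ and with each $a_i$ and $b_i$ interchanged.
\end{enumerate}
In particular $\chi_{N^*}\subseteq\chi_N$.
\end{lemma}

\begin{proof}
In $N^*$ the pairs $Y_i=\{a_i,b_i\}$ satisfy the hypothesis of Lemma~\ref{l:im}, and $Y_i\cup\{t\}$ is independent. This gives $u$ and the first property.

The matroid $N^*/t=(N\backslash t)^*$ has rank $3$. Its triangles are the complements of those of $N\backslash t$, and each of the latter meets all three pairs. So interchanging each $a_i$ and $b_i$ turns $N^*/t$ into $N\backslash t$. It remains to consider $u,x,y$ with $x\in Y_i$, $y\in Y_j$ and $i\ne j$. These determine the basis $Y_i\cup\{y\}$ of $N^*/t$, so they are independent in each slice.
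\end{proof}

\subsection{Linear arrays}

Let $A$ be an abelian group of order $v$ and exponent $m$. For a matrix $\G$ over $\Z_m$ with $r=\br(E)$ rows and columns indexed by $E$, put
\begin{equation*}
\T(\G,A)=\{\bx\G:\bx\in A^r\}.
\end{equation*}
Suppose that this is a $\voa(M,v)$. For each basis $B$, the submatrix $\G(B)$ acts bijectively on $A^r$, so it is invertible over $\Z_m$. The $(b,f)$ entry of $\G(B)^{-1}\G$ is a unit if $B-b+f$ is a basis. Otherwise it is zero, because column $f$ is then a function of $B-b$. This has three consequences.

\begin{itemize}
\item[(L1)] For each prime $p\mid v$, the matrix $\G$ modulo $p$ represents $M$ over $\GF(p)$.
\item[(L2)] For each hyperplane $F$ there is $\bc_F\in\Z_m^r$ such that $\bc_F\G$ is zero on $F$ and has unit entries elsewhere.
\item[(L3)] The kernel $Z=\{\bz\in\Z_m^E:\G\bz=0\}$ is a free direct summand, and $\T(\G,A)$ is the set of $\by\in A^E$ with $\bz\cdot\by=0$ for all $\bz\in Z$. For each circuit $D$ there is $\bz_D\in Z$ with unit entries on $D$ and zeros elsewhere. The sub-rows on $D$ are the solutions of $\bz_D\cdot\by=0$.
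\end{itemize}

\begin{definition}
A matroid $M$ is \emph{rigid} if $\chi_M$ contains no even number and there are matrices $\G_m$ over $\Z_m$ such that every VOA of $M$ is isotopic to $\T(\G_m,A)$ for some abelian group $A$, where $m$ is the exponent of $A$.
\end{definition}

The next lemma is a form of the classical fact that isotopic groups are isomorphic.

\begin{lemma}
\label{l:iso}
Let $A,A'$ be abelian groups of order $v$ and let $|D|\ge3$. For $f\in D$, let $z_f,z'_f$ be integers prime to $v$, and let $\phi_f:A\to A'$ be a bijection. Suppose that $\sum_f z_fy_f=0$ implies $\sum_f z'_f\phi_f(y_f)=0$. Then $A\cong A'$. If $z_f=z'_f$ for all $f$, then the maps $\phi_f-\phi_f(0)$ are all equal to one isomorphism.
\end{lemma}

\begin{proof}
Put $\psi_f(y)=z_f'(\phi_f(z_f^{-1}y)-\phi_f(0))$. Then $\psi_f(0)=0$, and $\sum y_f=0$ implies $\sum\psi_f(y_f)=0$. For distinct $f,g,h$ this gives
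\begin{equation*}
\psi_f(y)+\psi_g(y')=-\psi_h(-y-y').
\end{equation*}
Setting $y'=0$ and then $y=0$ shows that $\psi_f(y)=-\psi_h(-y)=\psi_g(y)$. So all $\psi_f$ equal one additive bijection $\psi$. If $z_f=z_f'$, then $\phi_f(y)-\phi_f(0)=z_f^{-1}\psi(z_fy)=\psi(y)$.
\end{proof}

\subsection{Extensions and coextensions}

We now show that rigidity survives the steps of the splitter theorem. The plan is modeled on Whittle's stabilizers for linear representations \cite{W99}. The difference is that the new column may be an arbitrary function and that a nonlinear array has no dual to pass to, so coextensions need their own argument.

For a representation of a matroid, a \emph{dependency} is a vector in the kernel of the representing matrix.

\begin{lemma}
\label{l:fix}
Let $M$ be $3$-connected and ternary. Let $N$ be $M\backslash e$ or $M/e$. Suppose that $N$ is connected and nonbinary, and fix a representation of $N$ in $K^{\br(N)}$, where $K$ is a field of odd characteristic.
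\begin{enumerate}
\item If $N=M\backslash e$, let $\mathcal H$ be the set of hyperplanes of $N$ that span $e$ in $M$. The linear spans of the members of $\mathcal H$ intersect in a subspace of dimension at most $1$.
\item If $N=M/e$, let $\mathcal D$ be the set of circuits of $N$ that are circuits of $M$. The dependencies supported on members of $\mathcal D$ span a subspace of codimension at most $1$ in the space of all dependencies.
\end{enumerate}
\end{lemma}

\begin{proof}
The second statement is the dual of the first. Suppose that the first fails. Since $e$ is not a loop, $N$ has a hyperplane $F_0\notin\mathcal H$. The intersection contains a nonzero vector $w$ in the span of $F_0$. Let $M'$ be the extension of $N$ in which $e$ is represented by $w$. It is connected and nonbinary.

Let $B\cup\{e\}$ be a basis of $M'$. The hyperplane of $N$ spanned by $B$ does not span $w$, so it is not in $\mathcal H$, and $B\cup\{e\}$ is a basis of $M$. Thus every basis of $M'$ is a basis of $M$. A basis of $F_0$ together with $e$ shows that $M'\ne M$.

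As $K$ has odd characteristic, $M'$ has no minor $F_7$ or $F_7^*$. Suppose that $M'/I\backslash J$ is $U_{2,5}$ or $U_{3,5}$, with $I$ independent and $J$ coindependent. The union of $I$ with any basis of this minor is a basis of $M$. So $M/I\backslash J$ is the same uniform matroid, which is impossible. Hence $M'$ is ternary, contrary to Fact~\ref{f:ow}.
\end{proof}

\begin{lemma}
\label{l:lift}
Let $N$ be a simple rigid matroid and $\mathcal D$ a family of its circuits. Assume the following.
\begin{enumerate}
\item[(i)] $E(N)$ cannot be split into two nonempty parts so that each member of $\mathcal D$ lies in one part.
\item[(ii)] In every representation of $N$ over a field of odd characteristic, the dependencies supported on members of $\mathcal D$ span a subspace of codimension at most $1$.
\end{enumerate}
Let $\T$ be an array with columns $E(N)\cup\{e\}$ in which $e$ takes $v$ values $\tau$. Suppose that the slices $\T_\tau$ are distinct VOAs of $N$ of level $v$, and that $\T_\tau(D)$ does not depend on $\tau$ for $D\in\mathcal D$. Then $\T$ is isotopic to $\T(\G',A)$ for some abelian group $A$, where $\G'$ depends only on $N$, $\mathcal D$ and the exponent of $A$.
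\end{lemma}

\begin{proof}
Relabel the columns in $E(N)$ so that one slice is $\T_0=\T(\G_m,A)$. Any slice $\T_\tau$ is carried onto some $\T(\G_{m'},A')$ by bijections $\phi_f:A\to A'$.

For $D\in\mathcal D$ we have $|D|\ge3$ and $\T_\tau(D)=\T_0(D)$. By (L3) and Lemma~\ref{l:iso}, $A'\cong A$. So $m'=m$ and the two matrices coincide. The same lemma now shows that $\phi_f-\phi_f(0)$ is one isomorphism for all $f\in D$. By (i), it is one isomorphism for all $f\in E(N)$. Hence $\T_\tau$ is a coset of $\T_0$.

Let $Z$ be the kernel of $\G_m$, and let $W\subseteq Z$ be spanned by the $\bz_D$ with $D\in\mathcal D$. We can write
\begin{equation*}
\T_\tau=\{\by:\bz\cdot\by=s_\tau(\bz)\text{ for all }\bz\in Z\},
\end{equation*}
where $s_\tau:Z\to A$ is a homomorphism that vanishes on $W$. By (L1) and (ii), $Z/W$ has dimension at most $1$ modulo each prime divisor of $m$. So it is cyclic, of some order $d\mid m$. The $v$ homomorphisms $s_\tau$ are distinct, so $dA=0$. Therefore $d=m$, and every homomorphism $Z/W\to A$ is one of the $s_\tau$.

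Choose $\bg$, depending only on $\G_m$ and $\mathcal D$, such that $\bz\mapsto\bz\cdot\bg$ induces an isomorphism $Z/W\to\Z_m$. Label the values of $e$ by the elements of $A$ so that $s_\tau(\bz)=(\bz\cdot\bg)\tau$. Then $\T$ consists of the rows $(\bx\G_m+\tau\bg,\ \tau)$.
\end{proof}

\begin{proposition}
\label{p:step}
Let $M$ be $3$-connected and ternary. If $N=M\backslash e$ or $N=M/e$ is $3$-connected, nonbinary and rigid, then $M$ is rigid.
\end{proposition}

\begin{proof}
Let $\T$ be a $\voa(M,v)$. Since $\chi_M\subseteq\chi_N$, the level $v$ is odd.

Suppose that $N=M\backslash e$. We may assume that $\T(E-e)=\T(\G_m,A)$. Column $e$ is then a function $\varphi$ of $\bx\in A^r$ taking $v$ values. For $F\in\mathcal H$, it is determined by the columns in $F$. So it is unchanged when $a\bc_F$ is added to $\bx$, for any $a\in A$.

Let $W\subseteq\Z_m^r$ be spanned by these $\bc_F$. By (L1) and Lemma~\ref{l:fix}, $\Z_m^r/W$ is cyclic. Choose $\bg$, depending only on $\G_m$ and $M$, such that $\bc\mapsto\bc\cdot\bg$ induces an isomorphism $\Z_m^r/W\to\Z_d$. The function $\varphi$ factors through
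\begin{equation*}
(\Z_m^r/W)\otimes A\cong A/dA,
\end{equation*}
that is, through $\bx\cdot\bg$ modulo $dA$. Since $\varphi$ takes $v$ values, $dA=0$, and $\varphi$ is a relabeling of $\bx\cdot\bg$.

Suppose that $N=M/e$. We apply Lemma~\ref{l:lift} with the family $\mathcal D$ of Lemma~\ref{l:fix}, which gives (ii). The slices are distinct because $E-e$ spans $e$. For $D\in\mathcal D$ we have $\T_\tau(D)=\T(D)$, since both sets have size $v^{|D|-1}$.

To check (i), take a ternary representation of $M$ and the induced one of $N$. The dependencies of $M\backslash e$ have codimension $1$ among those of $N$, and they include the dependencies supported on members of $\mathcal D$. By (ii) they are spanned by the latter. A splitting as in (i) would therefore disconnect $M\backslash e$, which is connected because $M$ is $3$-connected.
\end{proof}

\section{P-characteristic sets of ternary matroids}
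\label{s:main}

\subsection{Matroids that are not sixth-root}

We first treat the three matroids in Fact~\ref{f:ggk}. The non-Fano case is essentially in \cite[Proposition 4.1]{M99}; we need it for partial VOAs. Label the elements of $F_7^-$ by the forms
\begin{equation}
\label{e:nf}
x,\ y,\ z,\ x+y,\ y+z,\ x+z,\ x+y+z.
\end{equation}

\begin{lemma}
\label{l:nf}
After relabeling, every partial VOA for $F_7^-$ consists of the forms \eqref{e:nf} in independent uniform elements $x,y,z$ of an abelian group $A$. If it is a VOA, then $|A|$ is odd. Hence $F_7^-$ is rigid.
\end{lemma}

\begin{proof}
Let $w$ be the variable labeled $x+z$. By Fact~\ref{f:k4}, the others are $x,y,z,xy,yz,xyz$ in a group. Now $w$ is a function of $(x,z)$, and it forms a Latin triple with $y$ and $xyz$. Taking $y=1$ shows that $w$ is a relabeling of $xz$. So $y$ and $xz$ determine $xyz$. The choices $(x,z)=(g,1)$ and $(1,g)$ give $gy=yg$, and the group is abelian.

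In a VOA, the forms $x+y$, $y+z$ and $x+z$ determine the row. They vanish at $x=y=z=g$ whenever $2g=0$, so $|A|$ is odd.
\end{proof}

\begin{lemma}
\label{l:base}
The matroids $(F_7^-)^*$ and $P_8$ are rigid.
\end{lemma}

\begin{proof}
Given a VOA of $(F_7^-)^*$, add the column $u$ of Lemma~\ref{l:spike}. The slices at the values of $t$ are distinct VOAs of $F_7^-$, and they agree on the three triangles $\{u,a_i,b_i\}$. These triangles satisfy (i). They support three independent dependencies in a space of dimension $4$, so they satisfy (ii). Apply Lemma~\ref{l:lift} and delete $u$.

Now take a $\voa(P_8,v)$. Lemma~\ref{l:im}, applied to the pairs \eqref{e:p8}, gives variables $u_0,u_1,u_2,u_3$. Each is a function of $\{e_1,e_3,e_5,e_7\}$ and also of $\{e_0,e_2,e_4,e_6\}$. Their joint entropy is thus at most the mutual information $3+3-4=2$ of these two sets. Any two of $u_0,u_1,u_2$, together with $e_1$, determine three of the odd columns, so they are independent. By cyclic symmetry the $u_k$ are pairwise independent. Hence any three of them form a Latin triple.

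The odd columns and $u_0,u_1,u_2$ now form a partial VOA for $F_7^-$. By Lemma~\ref{l:nf} we may write, over an abelian group $A$,
\begin{gather*}
u_0=x,\quad u_2=z,\quad u_1=x+z,\\
e_1=y,\quad e_3=x+y,\quad e_7=y+z,\quad e_5=x+y+z.
\end{gather*}
The variable $u_3$ is a function of $(e_3,e_7)$ and also of $(x,z)$, so it is a relabeling of $x-z$. It is independent of $u_1$, so $v$ is odd.

In the same way, with a second labeling over an abelian group $A'$,
\begin{gather*}
u_1=x',\quad u_3=z',\quad u_0=x'+z',\quad e_0=y',\\
e_6=x'+y',\quad e_2=y'+z',\quad e_4=x'+y'+z'.
\end{gather*}
Compare the triples $(x+z,x-z,2x)$ and $(x',z',x'+z')$. By Lemma~\ref{l:iso}, we can identify $A'$ with $A$ so that $x'=x+z$ and $z'=x-z$ up to constants. After translating the even columns,
\begin{gather*}
e_0=y',\quad e_6=y'+x+z,\\
e_2=y'+x-z,\quad e_4=y'+2x.
\end{gather*}
Since $\{e_0,e_1,e_3,e_7\}$ is a basis, $(x,y,z,y')$ ranges over $A^4$. So one fixed integer matrix generates the array.
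\end{proof}

\begin{theorem}
\label{t:rigid}
Every $3$-connected ternary matroid $M$ that is not representable over $\GF(4)$ is rigid. In particular, every $v\in\chi_M$ is odd, and $M$ is representable over $\GF(p)$ for every prime $p\mid v$.
\end{theorem}

\begin{proof}
By Fact~\ref{f:ggk}, $M$ has a minor $F_7^-$, $(F_7^-)^*$ or $P_8$. This minor is $3$-connected, nonbinary, and neither a wheel nor a whirl. It is rigid by Lemmas~\ref{l:nf} and \ref{l:base}. The splitter theorem builds $M$ from a copy of it by $3$-connected single-element extensions and coextensions. Apply Proposition~\ref{p:step} at each step, and then (L1).
\end{proof}

\subsection{Near-regular matroids}

Near-regular matroids can have nonlinear VOAs, so we use parity in place of rigidity. The first argument is the elementary direction of the Hall--Paige criterion \cite{HP55}.

\begin{lemma}
\label{l:o7}
If $v\equiv2\pmod4$, then $v\notin\chi_{O_7}$ and $v\notin\chi_{O_7^*}$.
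\end{lemma}

\begin{proof}
Each of these matroids has a triangle that remains a triangle in an $M(K_4)$-minor and in a $U_{2,4}$-minor. To see this, let $O_7$ arise by adding $g$ on the triangle $D$. For $O_7$, take $D$ itself. For $O_7^*$, take the three elements outside $D\cup\{g\}$. They form a triad in $O_7$, in $O_7\backslash g\cong M(K_4)$, and in $O_7/g\backslash J\cong U_{2,4}$, where $J$ consists of two elements of $D$.

In a VOA, the Latin square of this triangle is the same in both minors. By Fact~\ref{f:k4} it is $\{(x,y,xy)\}$ for a group $G$ of order $v$. A value of the fourth column of $U_{2,4}$ selects $v$ cells in which each of $x$, $y$ and $xy$ runs through $G$. If $v\equiv2\pmod4$, the sign of the regular representation is a homomorphism of $G$ onto $\Z_2$. Summing it over these cells gives $v/2+v/2\equiv v/2\pmod2$, which is false.
\end{proof}

For $P_7$ no group is available. Let $L\subseteq\Z_v^3$ be a Latin square. The cells with $i$th entry $x$ define a permutation between the other two entries; let $\varepsilon_i(x)$ be its sign. It is known \cite{J95,FHW} that
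\begin{equation}
\label{e:par}
\prod_{i=1}^3\prod_x\varepsilon_i(x)=(-1)^{v(v-1)/2}.
\end{equation}
Indeed, let $\pi_{ij}:L\to\Z_v^2$ be the projection to entries $i,j$, and pass through $\pi_{12},\pi_{13},\pi_{31},\pi_{32},\pi_{23},\pi_{21},\pi_{12}$ in turn. Three of the six steps have the signs $\prod_x\varepsilon_i(x)$. The other three interchange the coordinates and have sign $(-1)^{v(v-1)/2}$. The composite is the identity.

\begin{lemma}
\label{l:p7}
If $v\equiv2\pmod4$, then $v\notin\chi_{P_7}$ and $v\notin\chi_{P_7^*}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:spike}, it suffices to consider a $\voa(P_7,v)$ with $v$ even. Let $L$ and $L'$ be the Latin squares of $(a_1,a_2,a_3)$ and $(b_1,b_2,b_3)$, with signs $\varepsilon_i$ and $\varepsilon_i'$. A value $\tau$ of $t$ gives bijections $\theta_{\tau,i}$ from the symbols of $a_i$ to those of $b_i$, and these carry $L$ onto $L'$. So for $\{i,j,k\}=\{1,2,3\}$,
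\begin{equation*}
\varepsilon'_i(\theta_{\tau,i}(x))=\varepsilon_i(x)\,\sgn\theta_{\tau,j}\,\sgn\theta_{\tau,k}.
\end{equation*}
Fix $x$ and multiply over $\tau$. The symbol $\theta_{\tau,i}(x)$ takes each value once, and $\varepsilon_i(x)^v=1$. Hence
\begin{equation*}
\prod_y\varepsilon_i'(y)=\prod_\tau\sgn\theta_{\tau,j}\,\sgn\theta_{\tau,k}.
\end{equation*}
In the product of these three equations, every sign on the right occurs twice. By \eqref{e:par} for $L'$, the number $v(v-1)/2$ is even. So $4\mid v$.
\end{proof}

\subsection{Sixth-root matroids}

Regard the alphabets $X_1,X_2,X_3$ of a Latin square as disjoint, and its cells as $3$-element sets. A \emph{rotation} is a permutation of $X_1\cup X_2\cup X_3$ that maps each $X_i$ to $X_{i+1}$, maps cells to cells, and has only cells as orbits.

\begin{lemma}
\label{l:mk}
In a partial VOA for $\MK$ of level $v$, the Latin square $L$ of $(a_1,a_2,a_3)$ has a rotation, and $v\not\equiv2\pmod3$. If $L$ is group-based, then $v\in\mathcal L$.
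\end{lemma}

\begin{proof}
Each of $(t,a_1,a_2)$, $(s,a_1,a_2)$ and $(s,t,a_i)$ determines all the variables, so each is an independent triple. Fix values of $t$ and $s$. The first gives a bijection $\theta$ from the symbols of each $a_i$ to those of $b_i$. The second gives a bijection $\rho$ from the symbols of each $a_i$ to those of $b_{i+1}$. Both carry the cells of $L$ onto the cells of the square of $(b_1,b_2,b_3)$.

Put $\phi=\theta^{-1}\rho$. Every symbol of $a_i$ occurs in a row with the chosen values of $s$ and $t$. In that row, $\phi$ permutes the entries $a_1,a_2,a_3$ cyclically. So $\phi$ is a rotation. It has order $3$ and fixes exactly $v$ of the $v^2$ cells. Hence $v^2\equiv v\pmod3$.

Suppose that $L$ is group-based, and write it as $\{x_1x_2x_3=1\}$ in a group $G$. The relabelings
\begin{equation*}
(x_1,x_2,x_3)\mapsto(g^{-1}x_1h,\ h^{-1}x_2k,\ k^{-1}x_3g)
\end{equation*}
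preserve $L$ and are transitive on its cells. So we may assume that $(1,1,1)$ is an orbit of $\phi$. Let $\alpha_i$ be the restriction of $\phi$ to $X_i$. Then $\alpha_i(1)=1$, and $x_1x_2x_3=1$ implies $\alpha_1(x_1)\alpha_2(x_2)\alpha_3(x_3)=1$. Setting each $x_i$ equal to $1$ in turn shows that the $\alpha_i$ coincide, and then that their common value $\alpha$ is an automorphism.

The orbits of $\phi$ are cells, so $\alpha^3=1$ and $x\,\alpha(x)\,\alpha^2(x)=1$ for all $x$. In $G\rtimes\langle\alpha\rangle$ this says that $(x\alpha)^3=1$ for all $x\in G$.

Let $P$ be a Sylow $p$-subgroup of $G$ with $p\ne3$. Since $\alpha(P)$ is conjugate to $P$, some $\beta=x\alpha$ normalizes $P$. If $y\in P$ commutes with $\beta$, then $y^3=(y\beta)^3=1$, so $y=1$. Conjugation by $\beta$ thus splits $P\setminus\{1\}$ into orbits of size $3$, and $|P|\equiv1\pmod3$. Hence $v\in\mathcal L$.
\end{proof}

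\begin{proposition}
\label{p:six}
We have $\chi_\Delta\subseteq\mathcal L$. If $M\in\mathcal E$ and $v\in\chi_M$, then $v\not\equiv2\pmod3$ and $v\not\equiv2\pmod4$.
\end{proposition}

\begin{proof}
Take a $\voa(\Delta,v)$. For $\{i,j,k\}=\{1,2,3\}$, apply Lemma~\ref{l:im} to the pairs $\{t,b_i\}$, $\{s,b_{i+1}\}$ and $\{c_j,c_k\}$, and call the new variable $a_i$. The $a_i$ are functions of each of the rank-$3$ sets $\{s,t,b_1,b_2,b_3\}$ and $\{c_1,c_2,c_3\}$, whose union has rank $4$. So their joint entropy is at most $2$. They are pairwise independent, because $(t,a_i,a_j)$ determines $(t,b_i,b_j)$. Hence they form a Latin triple.

With the $c_i$ they form a partial VOA for $M(K_4)$, so their square is group-based. With $s$, $t$ and the $b_i$ they form a partial VOA for $\MK$. Lemma~\ref{l:mk} gives $v\in\mathcal L$.

Each $M\in\mathcal E$ has a minor $\MK$ or $\MK^*$, and so a minor $P_7$ or $P_7^*$. Lemma~\ref{l:p7} gives $v\not\equiv2\pmod4$. By Lemma~\ref{l:mk}, it remains to obtain a partial VOA for $\MK$ from a VOA of $\MK^*$.

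Fix values $\sigma$ of $s$ and $\tau$ of $t$. The slice $s=\sigma$ is a VOA of $(\MK\backslash s)^*$, and the slice $t=\tau$ is a VOA of $(\MK\backslash t)^*$. Both $\MK\backslash s$ and $\MK\backslash t$ are copies of $P_7$. Apply Lemma~\ref{l:spike} to each slice and restrict to the rows with $(s,t)=(\sigma,\tau)$. We obtain variables $u$ and $u'$ such that all of
\begin{equation*}
(u,a_i,b_i),\quad(u',a_i,b_{i+1}),\quad(a_1,a_2,a_3),\quad(b_1,b_2,b_3)
\end{equation*}
are Latin triples, with joint entropy $3$. This is a partial VOA for $\MK$.
\end{proof}

\subsection{The classification}

\begin{theorem}
\label{t:class}
For every $3$-connected binary or ternary matroid $M$, the set $\chi_M$ is as stated in Table~\ref{tab}.
\end{theorem}

\begin{proof}
All the lower bounds follow from representability over fields and closure under multiplication, using Fact~\ref{f:whittle} and the near-regularity of whirls. We prove the upper bounds.

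In row 2, $M$ has a minor $F_7$ or $F_7^*$, and $\chi_{F_7^*}\subseteq\chi_{F_7}$ by Lemma~\ref{l:spike}. Row 3 follows from Lemmas~\ref{l:six}, \ref{l:o7} and \ref{l:p7}, since $F_7^-$ and its dual are not near-regular.

In rows 4 and 6, $M$ is not sixth-root, so Theorem~\ref{t:rigid} applies and every $v\in\chi_M$ is odd. If $v$ has a prime factor other than $3$, then $M$ is dyadic by Theorem~\ref{t:rigid} and Fact~\ref{f:whittle}.

In row 5, $M$ has a $\Delta$-minor by Fact~\ref{f:hmz}. Rows 5 and 8 therefore follow from Proposition~\ref{p:six}. In row 7, $M$ has a $U_{2,4}$-minor.
\end{proof}

\begin{theorem}
\label{t:mac}
Let $M$ be a matroid whose $3$-connected components are each binary or ternary. Let $v=q_1\cdots q_k$, where the $q_i$ are powers of distinct primes. Suppose that $k=1$, or that no component is a whirl or a member of $\mathcal E$. Then $v\in\chi_M$ if and only if $M$ is representable over $\GF(q_i)$ for every $i$.
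\end{theorem}

\begin{proof}
Each condition holds for $M$ exactly when it holds for all its $3$-connected components, so we may assume that $M$ is $3$-connected. Only the forward implication needs proof. Let $v\in\chi_M$. In rows 1 to 6 of Table~\ref{tab}, every $q_i$ again lies in the listed set, and $M$ is representable over $\GF(q)$ for every prime power $q$ in that set. In rows 7 and 8 we have $k=1$, and a prime power in the upper bound lies in the lower bound. Fact~\ref{f:whittle} completes the proof.
\end{proof}

\subsection{Whirls and the class of $U_{2,4}$}

The last step of the next proof is a counting argument of the kind used by Mann \cite{Mann} to exclude orthogonal mates.

\begin{theorem}
\label{t:whirl}
Let $v=2p^k$, where $p$ is an odd prime and $k\ge1$. Then $v\notin\chi_{\W^r}$ for every $r\ge v^2$.
\end{theorem}

\begin{proof}
Take a $\voa(\W^r,v)$. Let the spokes be $b_1,\dots,b_r$, and let the rim element $a_i$ lie in the triangle $\{b_i,a_i,b_{i+1}\}$, with indices modulo $r$. Each value of $a_i$ gives a bijection from the symbols of $b_i$ to those of $b_{i+1}$. These bijections form a sharply transitive set $\Sigma_i$. The spokes and the rim are both bases, so every product $f_r\cdots f_1$ with $f_i\in\Sigma_i$ has exactly one fixed point.

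Regard bijections as permutation matrices, and let $V_j$ be the real span of $\Sigma_j\cdots\Sigma_1$. Then $V_{j+1}=\sum_{f\in\Sigma_{j+1}}fV_j$. The dimensions are nondecreasing and lie between $v$ and $v^2$. So $\dim V_{j+1}=\dim V_j$ for some $j<r$. Then $fV_j=V_{j+1}$ for all $f\in\Sigma_{j+1}$. Hence $V_j$ is invariant under left multiplication by the transitive group
\begin{equation*}
G=\langle f^{-1}f':f,f'\in\Sigma_{j+1}\rangle.
\end{equation*}

Fix $\pi\in\Sigma_j\cdots\Sigma_1$ and $\pi'\in\Sigma_r\cdots\Sigma_{j+1}$. For $Y\in V_j$, the trace of $\pi'Y$ equals $1/v$ times the sum of the entries of $Y$, because this holds on a spanning set. Taking $Y=g\pi$ shows that $\tr(g\psi)=1$ for all $g\in G$, where $\psi=\pi\pi'$.

Let $P$ be a Sylow $p$-subgroup of $G$. Since $G$ is transitive, each orbit of $P$ has size divisible by $p^k$. That size is also a power of $p$. So $P$ has exactly two orbits $O_1,O_2$, each of size $p^k$. Averaging over $P$ gives
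\begin{equation*}
1=\frac{|O_1\cap\psi O_1|+|O_2\cap\psi O_2|}{p^k}=\frac{2\,|O_1\cap\psi O_1|}{p^k}.
\end{equation*}
This is impossible because $p$ is odd.
\end{proof}

\begin{remark}
Since $10\in\chi_{U_{2,4}}$, Theorem~\ref{t:whirl} contradicts Proposition 9 and Theorem 7 of \cite{CCB}. For the inductive step there to succeed, a triangle of the smaller whirl and three new columns would have to form a VOA of $M(K_4)$. That triangle also lies in a $U_{2,4}$-minor. The proof of Lemma~\ref{l:o7} rules this out for every $v\equiv2\pmod4$. We do not use those two statements.
\end{remark}

Let $\mathcal M'$ be the class of matroids with $\chi_M\supseteq\chi_{U_{2,4}}$. Its members are ternary, since $3\in\chi_M$. So it consists of the regular matroids and those with $\chi_M=\chi_{U_{2,4}}$, and it is the class in \cite[Question 3]{CCB}. Let $r_0$ be the least $r$ with $\W^r\notin\mathcal M'$. Theorem~\ref{t:whirl} with $v=10$ gives $3\le r_0\le100$.

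\begin{theorem}
\label{t:excl}
A matroid lies in $\mathcal M'$ if and only if each of its $3$-connected components is regular or is a whirl of rank less than $r_0$. The excluded minors of $\mathcal M'$ are
\begin{equation*}
U_{2,5},\quad U_{3,5},\quad F_7,\quad F_7^*,\quad\W^{r_0},
\end{equation*}
together with $O_7$, $P_7$, $F_7^-$ and their duals if $r_0>3$.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:class}, a $3$-connected ternary matroid with $10\in\chi_M$ is regular or a whirl. The whirls form a chain under taking minors. This proves the first statement, and it shows that the excluded minors are $3$-connected.

The excluded minors $U_{2,5},U_{3,5},F_7,F_7^*$ for ternary matroids have all their proper minors in $\mathcal M'$. So they are the nonternary excluded minors of $\mathcal M'$. The only whirl that is an excluded minor is $\W^{r_0}$.

Any other excluded minor contains one of the six matroids in Lemma~\ref{l:six}. None of the six is in $\mathcal M'$, so it equals one of them. Each of the six has $\W^3$ as a proper minor. By Lemma~\ref{l:six}, its $3$-connected proper minors are regular, $U_{2,4}$ or $\W^3$. It is therefore an excluded minor exactly when $r_0>3$.
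\end{proof}

\section{Discussion}
\label{s:disc}

\subsection{Ideal secret sharing}

Beimel and Chor \cite{BC94} showed that an access structure with ideal schemes on two and on three symbols has one on every alphabet. Table~\ref{tab} gives results of this kind in which the second alphabet may be arbitrarily large and the given scheme need not be linear.

\begin{corollary}
Suppose that $3\in\chi_M$ and $v\in\chi_M$.
\begin{enumerate}
\item If $v$ is even, then $M$ is sixth-root, so $\mathcal L\subseteq\chi_M$.
\item If $v\equiv2\pmod3$, then $M$ is dyadic, so $\chi_M$ contains every odd $w\ge3$.
\item If $v\equiv2\pmod4$, then every $3$-connected component of $M$ is regular or a whirl.
\end{enumerate}
\end{corollary}

\begin{proof}
The matroid is ternary. Apply Theorem~\ref{t:class} to its $3$-connected components.
\end{proof}

\subsection{Duality and representations}

Rows 1 to 6 of Table~\ref{tab} are closed under duality, and whirls are self-dual. Hence the equality $\chi_{M^*}=\chi_M$ proposed in \cite[Conjecture 1]{CCB} holds for every binary or ternary matroid with no $3$-connected component in $\mathcal E$.

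Question 5 of \cite{CCB} asks when a VOA is generated by a matrix over a ring. For a $3$-connected ternary matroid that is not quaternary, Theorem~\ref{t:rigid} shows that every VOA is generated by a matrix over some $\Z_m$ acting on a $\Z_m$-module.

\subsection{The remaining cases}

\begin{question}
Does a $\voa(\W^3,v)$ exist for some $v\equiv2\pmod4$?
\end{question}

A negative answer for any single such $v\ge10$ would give $r_0=3$. A negative answer for all of them would leave $U_{2,4}$ as the only exceptional whirl.

\begin{question}
Is $\chi_M=\mathcal L$ for the four matroids in $\mathcal E$?
\end{question}

The first undecided level is $15$. By Lemma~\ref{l:mk} and the proof of Proposition~\ref{p:six}, a counterexample would yield a Latin square that has a rotation and is not group-based.

\end{document}
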